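\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of the effective BCS gap equation\\
in the presence of direct and exchange terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Br\"aunlich, Hainzl and Seiringer proved that, as the range of the interaction
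tends to zero, the translation-invariant BCS functional with direct and exchange
terms is governed by the usual gap equation with a shifted chemical potential,
and that this equation gives the critical temperature. We give a short,
self-contained proof of both statements, for all temperatures $T\geq0$ and with
one hypothesis fewer. It rests on a single bound for the two-body $t$-matrix.
Neither relative entropy inequalities nor perturbation theory for
Birman--Schwinger operators are needed.
\end{abstract}

\section{Introduction and Main Results}

In the BCS description \cite{bcs,Leggett,NRS} of a dilute Fermi gas, the
interaction enters through its scattering length, and the order parameter is a
number fixed by a scalar equation. The variational problem behind this
description is more complicated. Its order parameter is a function of the
momentum, and the energy of a quasi-free state contains a direct and an exchange
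term, both of which are absent from the BCS functional studied in
\cite{HHSS,HS-mu} (see \cite{HS-review} for a survey). Leggett \cite{Leggett}
argued that for interactions of short range these terms merely shift the
chemical potential. Br\"aunlich, Hainzl and Seiringer turned this into a theorem
\cite[Theorems 2 and 3]{BHS}.

Their proof has three main parts. A priori bounds are derived from a relative
entropy inequality of \cite{FHSS}. The gap function is then shown to become
constant by an analysis of its Taylor polynomials of high degree. Finally,
following \cite{HS-mu}, a Birman--Schwinger operator is factorized and reduced to
rank one. This is done once for the gap equation and once more, with a spectral
parameter, for the critical temperature, and it requires error bounds with rates
because the inverses involved diverge in norm. A shorter version \cite{BHS-gap}
treats rescalings of a fixed potential without direct and exchange terms. It
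retains the entropy inequality and the factorization, and the latter is also the
method used at low density in \cite{Lauritsen}. We know of no other proof of the
results of \cite{BHS}.

In this paper we replace these arguments by the following ones.
\begin{enumerate}[label=(\arabic*)]
\item The only a priori bound we need follows directly from the constraint
$|\hat\alpha|^2\leq\hat\gamma$ (Lemma~\ref{lem:bound}).
\item We write the gap equation in terms of the two-body $t$-matrix. The kernel
of the latter is bounded and tends to a constant, so this one equation shows both
that the gap function becomes constant and that the constant solves the scalar
equation (Lemmas~\ref{lem:equation} and~\ref{lem:limit}).
\item Below the critical temperature we lower the energy of a state with small
gap by an explicit rotation, which leaves the entropy unchanged
(Lemmas~\ref{lem:trial} and~\ref{lem:rotation}).
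\end{enumerate}

Eliminating the potential in favor of the $t$-matrix is a standard formal step in
physics \cite{GMB,Leggett,SGT}, and testing stability by rotations goes back to
\cite{Anderson,Thouless}. Our point is that these two devices suffice for a
rigorous proof. From \cite{BHS} we take the idea of expressing $1/K-1/p^2$ through
the momentum distribution, the observation that a diverging gap contradicts the a
priori bound, the estimate of the exchange potential, and the monotonicity
properties of the limiting equations. The existence of minimizers and the
Euler--Lagrange equation are obtained by standard arguments, compare
\cite{BLS,HHSS,BHS}. All of these steps are proved below.

\subsection{The Model}

We use the notation of \cite{BHS}. Integrals are over $\R^3$ unless indicated
otherwise, and $\hat f(p)=(2\pi)^{-3/2}\int \ee^{-ip\cdot x}f(x)\dd x$. The set
$\mathcal D$ of states consists of the matrix functions
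\begin{equation}\label{eq:state}
\Gamma(p)=\begin{pmatrix}\hat\gamma(p)&\hat\alpha(p)\\
\overline{\hat\alpha(p)}&1-\hat\gamma(-p)\end{pmatrix},
\qquad 0\leq\Gamma(p)\leq1,
\end{equation}
with $(1+p^2)\hat\gamma\in L^1(\R^3)$ and with $\alpha\in H^1(\R^3)$ even. Given
$T\geq0$, $\mu\in\R$ and a real, even potential $V$, the \emph{BCS-HF functional} is
\begin{equation}\label{eq:F}
\F_T^V(\Gamma)=\int(p^2-\mu)\hat\gamma\dd p+\int V|\alpha|^2\dd x-TS(\Gamma)+D(\gamma).
\end{equation}
Here $S(\Gamma)=-\int\tr\,\Gamma\ln\Gamma\dd p$, and the direct and exchange terms are
collected in
\begin{align*}
D(\gamma)&=2\gamma(0)^2\int V\dd x-\int V|\gamma|^2\dd x\\
&=\frac1{(2\pi)^{3/2}}\iint\big(2\hat V(0)-\hat V(p-q)\big)
\hat\gamma(p)\hat\gamma(q)\dd p\dd q .
\end{align*}
A \emph{normal state} minimizes $\F_T^V$ under the constraint $\alpha=0$. The system
is \emph{superfluid} if no normal state minimizes $\F_T^V$ on all of $\mathcal D$.

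To a state we associate the gap function
$\Delta=2(2\pi)^{-3/2}\hat V*\hat\alpha=2\widehat{V\alpha}$ and the quantities
\begin{align*}
\varepsilon^\gamma(p)&=p^2-\frac2{(2\pi)^{3/2}}\int\big(\hat V(p-q)-\hat V(0)\big)\hat\gamma(q)\dd q,\\
\tilde\mu^\gamma&=\mu-\frac{2\hat V(0)}{(2\pi)^{3/2}}\int\hat\gamma\dd p,\\
K^{\gamma,\Delta}_{T,\mu}&=\frac{E_\mu^{\gamma,\Delta}}{\tanh(E_\mu^{\gamma,\Delta}/2T)},
\qquad E_\mu^{\gamma,\Delta}=\sqrt{(\varepsilon^\gamma-\tilde\mu^\gamma)^2+|\Delta|^2}.
\end{align*}
In particular, $E_\nu^{0,\Delta}=\sqrt{(p^2-\nu)^2+|\Delta|^2}$. At $T=0$ we read
$\tanh(y/2T)$ as $\sgn y$.

\subsection{Main Results}

Let $(V_\ell)_{\ell>0}$ be real, even potentials. Put $J_\ell=1$ where
$V_\ell\geq0$ and $J_\ell=-1$ elsewhere, and let
$V_\ell^{1/2}=J_\ell|V_\ell|^{1/2}$. The Birman--Schwinger operator and the
scattering length \cite{HS-mu} are
\[
B_\ell=V_\ell^{1/2}\frac1{p^2}|V_\ell|^{1/2},\qquad
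a(V_\ell)=\frac1{4\pi}\big\langle|V_\ell|^{1/2}\big|(1+B_\ell)^{-1}V_\ell^{1/2}\big\rangle .
\]
Throughout, $\ell$ is small and $C$ denotes positive constants independent of
$\ell$. The following hypotheses and their labels are those of \cite{BHS}. We omit
(A7), a polynomial bound on $\|V_\ell\|_2$, which we do not need.

\begin{assumption}\label{asm}
\leavevmode
\begin{enumerate}[leftmargin=3.5em]
\item[(A1)] $V_\ell\in L^1\cap L^2$.
\item[(A2)] $V_\ell(x)=0$ for $|x|>\ell$.
\item[(A3)] $a(V_\ell)\to a<0$ as $\ell\to0$.
\item[(A4)] $\|V_\ell\|_1\leq C$.
\item[(A5)] $0<\hat V_\ell(0)\to\mathcal V\geq0$ as $\ell\to0$.
\item[(A6)] $\|\hat V_\ell\|_\infty\leq2\hat V_\ell(0)$.
\item[(A8)] $p^2+V_\ell\geq|p|^b-C$ for some fixed $0<b<1$.
\item[(A9)] $1+B_\ell$ is invertible. It has a normalized eigenvector $\phi_\ell$
whose eigenvalue $e_\ell$ is of order $\ell$, that is,
$C^{-1}\ell\leq|e_\ell|\leq C\ell$, and
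\[
\|(1+B_\ell)^{-1}(1-P_\ell)\|\leq C,\qquad
P_\ell=\frac{|\phi_\ell\rangle\langle J_\ell\phi_\ell|}{\langle J_\ell\phi_\ell|\phi_\ell\rangle}.
\]
\item[(A10)] $\int|V_\ell|^{1/2}|\phi_\ell|\dd x\leq
C\ell^{1/2}|\langle J_\ell\phi_\ell|\phi_\ell\rangle|$.
\end{enumerate}
\end{assumption}

Assumption~\ref{asm} is in force from now on. Minimizers and normal states of
$\F_T^{V_\ell}$ exist by Lemma~\ref{lem:bound} below.

\begin{theorem}[Effective gap equation, {\cite[Theorem 2]{BHS}}]\label{thm:gap}
Fix $T\geq0$ and $\mu\in\R$. For each $\ell$ choose a minimizer
$(\gamma_\ell,\alpha_\ell)$ of $\F_T^{V_\ell}$, with gap function $\Delta_\ell$. As
$\ell\to0$, the functions $|\Delta_\ell|$ converge pointwise to a constant
$\Delta\geq0$, the functions $\hat\gamma_\ell$ converge pointwise to a function
$\hat\gamma$, and $\tilde\mu^{\gamma_\ell}$ converges to a number $\tilde\mu$. The
limits satisfy
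\begin{equation}\label{eq:sat}
\tilde\mu=\mu-\frac{2\mathcal V}{(2\pi)^{3/2}}\int\hat\gamma\dd p,\qquad
\hat\gamma(p)=\frac12-\frac{p^2-\tilde\mu}{2K^{0,\Delta}_{T,\tilde\mu}(p)} .
\end{equation}
If $\Delta_\ell\not\equiv0$ along some sequence $\ell\to0$, they also satisfy
\begin{equation}\label{eq:gap}
\boxed{-\frac1{4\pi a}=\frac1{(2\pi)^3}\int\bigg(\frac1{K^{0,\Delta}_{T,\tilde\mu}(p)}-\frac1{p^2}\bigg)\dd p .}
\end{equation}
\end{theorem}

Pointwise statements refer to the representative of $\hat\gamma_\ell$ given by the
Euler--Lagrange equation (Lemma~\ref{lem:EL}). If $T=\mu=0$, we disregard the point
$p=0$, where the formula for $\hat\gamma$ reads $0/0$.

The limiting equations have the following elementary properties, which we verify
in Appendix~\ref{app}.

\begin{proposition}\label{prop:M}
For $T,\Delta\geq0$, the system \eqref{eq:sat} has a unique solution
$\tilde\mu=\nu(T,\Delta)$. Let $M(T,\Delta)\in(-\infty,\infty]$ be the right side of
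\eqref{eq:gap} at this value of $\tilde\mu$. Then $M$ is strictly decreasing in each
variable. If $\mu\leq0$, then $M\leq0$. If $\mu>0$, then $M(\,\cdot\,,0)$ maps
$(0,\infty)$ onto $\R$.
\end{proposition}

\begin{definition}[Critical temperature]
For $\mu>0$, let $T_c>0$ be the solution of $M(T_c,0)=-1/(4\pi a)$. For $\mu\leq0$,
let $T_c=0$.
\end{definition}

\begin{theorem}[Bounds on critical temperature, {\cite[Theorem 3]{BHS}}]\label{thm:Tc}
Fix $T\geq0$ and $\mu\in\R$. There is an $\ell_0(T)>0$ such that the following
holds for $\ell<\ell_0(T)$.
\begin{enumerate}[label=(\roman*)]
\item If $T<T_c$, then $\inf\spec(K_{T,\mu}^{\gamma_\ell^0,0}+V_\ell)<0$ for every
normal state $(\gamma^0_\ell,0)$, and the system is superfluid.
\item If $T>T_c$, then every minimizer of $\F_T^{V_\ell}$ is a normal state, and the
system is not superfluid.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also shows that $\Delta>0$ if and only if $T<T_c$. Hypotheses (A9) and
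(A10) enter only through the invertibility of $1+B_\ell$ and the bound
\eqref{eq:t} below, and may be replaced by these two properties.
\end{remark}

\section{Proofs}

\subsection{General Potentials}

In this subsection $V\in L^2$ is a fixed real, even potential of compact support
with $\|\hat V\|_\infty\leq2\hat V(0)$. Thus $D\geq0$ on $\mathcal D$. Let
$\sigma(x)=-x\ln x-(1-x)\ln(1-x)$. The matrices $\Gamma(p)$ and $1-\Gamma(-p)$ have
the same eigenvalues and $\sigma$ is concave, so
\begin{equation}\label{eq:S}
S(\Gamma)=\frac12\int\tr\sigma(\Gamma)\dd p,\qquad
\tr\sigma(\Gamma(p))\leq\sigma(\hat\gamma(p))+\sigma(\hat\gamma(-p)).
\end{equation}
We recall the Gibbs variational principle. For a Hermitian matrix $H$, invertible
if $T=0$, the convex function $G\mapsto\tr[HG-T\sigma(G)]$ on $\{0\leq G\leq1\}$ has
the unique minimizer $\Gamma_H=\frac12(1-\tanh(H/2T))$. For numbers $y\in\R$ and
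$x\in[0,1]$ this gives
\begin{equation}\label{eq:scalar}
yx-T\sigma(x)\geq-T\ln(1+\ee^{-y/T}),
\end{equation}
where the right side means $\min\{y,0\}$ if $T=0$.

\begin{lemma}\label{lem:bound}
If $p^2+V\geq\frac12|p|^\beta-C_0$ with $0<\beta\leq2$ and $C_0\geq1$, then
\begin{equation}\label{eq:coercive}
\F_T^V(\Gamma)\geq\frac14\int(1+|p|^\beta)\hat\gamma\dd p-C(\beta,C_0,\mu,T)
\qquad\text{for all }\Gamma\in\mathcal D .
\end{equation}
Moreover, $\F_T^V$ has a minimizer and a normal state.
\end{lemma}

\begin{proof}
We have $|\hat\alpha|^2\leq\hat\gamma$ by \eqref{eq:state}, and
$p^2\geq\frac12|p|^\beta-C_0$. Hence
\begin{align*}
\int p^2\hat\gamma\dd p+\int V|\alpha|^2\dd x
&=\int p^2\big(\hat\gamma-|\hat\alpha|^2\big)\dd p+\langle\alpha|(p^2+V)\alpha\rangle\\
&\geq\int\big(\tfrac12|p|^\beta-C_0\big)\hat\gamma\dd p .
\end{align*}
Now \eqref{eq:coercive} follows from $D\geq0$, \eqref{eq:S} and \eqref{eq:scalar}
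with $y=\frac14|p|^\beta-C_0-\mu-\frac14$.

Since $V\in L^2$, the hypothesis always holds with $\beta=2$ and some $C_0$. Along a
minimizing sequence, $\gamma_n$ and $\alpha_n$ are therefore bounded in $H^1$, and we
may assume that they converge weakly. The terms $\int V|\alpha_n|^2$ and
$\int V|\gamma_n|^2$ converge by Rellich's theorem. The rest of $\F_T^V$ is convex.
It is lower semicontinuous under a.e.\ convergence of $\Gamma$ by Fatou's lemma,
since \eqref{eq:S} and \eqref{eq:scalar} provide an integrable lower bound. By
Mazur's lemma, the weak limit lies in $\mathcal D$ and is a minimizer. The same
argument applies under the constraint $\alpha=0$.
\end{proof}

To a state $\Gamma$ we associate the mean-field Hamiltonian
\[
H(p)=\begin{pmatrix}\xi(p)&\Delta(p)\\ \overline{\Delta(p)}&-\xi(-p)\end{pmatrix},
\qquad
\xi=\varepsilon^\gamma-\tilde\mu^\gamma
=p^2-\mu+\frac{2\,(2\hat V(0)-\hat V)*\hat\gamma}{(2\pi)^{3/2}} .
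\]
Apart from the entropy, $\F_T^V$ is quadratic. For any $\Gamma'\in\mathcal D$ we thus
have the identity
\begin{equation}\label{eq:expand}
\begin{split}
\F_T^V(\Gamma')-\F_T^V(\Gamma)
={}&\frac12\int\tr\big[H(\Gamma'-\Gamma)-T\sigma(\Gamma')+T\sigma(\Gamma)\big]\dd p\\
&+\int V|\alpha'-\alpha|^2\dd x+D(\gamma'-\gamma).
\end{split}
\end{equation}

We do not assume that $\hat\gamma$ is even. Let $\eta$ and $\zeta$ be the even and
odd parts of $\xi$, and let $E=\sqrt{\eta^2+|\Delta|^2}$. The eigenvalues of $H$ are
$\zeta\pm E$. Since $V$ has compact support, $\eta$ and $\det H$ are real analytic
in $p$. They are non-zero for large $|p|$, and hence almost everywhere. With
$\tau_\pm=\tanh((\zeta\pm E)/2T)$ we get
\begin{equation}\label{eq:GammaH}
\Gamma_H=\frac12-\frac{\tau_++\tau_-}4-\frac\kappa2
\begin{pmatrix}\eta&\Delta\\ \overline\Delta&-\eta\end{pmatrix},
\qquad \kappa=\frac{\tau_+-\tau_-}{2E}.
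\end{equation}
Here $\kappa$ and $\Delta$ are even and $\tau_++\tau_-$ is odd, so $\Gamma_H$ has
the form \eqref{eq:state}. If $\xi$ is even, $\kappa$ is just
$1/K_{T,\mu}^{\gamma,\Delta}$. In general,
\begin{equation}\label{eq:kappa}
0\leq\kappa\leq\min\Big\{\frac1E,\frac1{2T}\Big\},\qquad E\geq\eta\geq p^2-\mu .
\end{equation}

\begin{lemma}\label{lem:EL}
If $\Gamma$ is a minimizer or a normal state, then $\Gamma=\Gamma_H$ almost
everywhere. In particular,
\begin{equation}\label{eq:EL}
\hat\alpha=-\tfrac12\kappa\Delta,\qquad
s(p):=1-\hat\gamma(p)-\hat\gamma(-p)=\kappa(p)\eta(p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma'$ equal $\Gamma_H$ for $|p|<R$ and $\Gamma$ elsewhere. Then
$\Gamma'\in\mathcal D$, and $\alpha'=0$ if $\alpha=0$. Apply \eqref{eq:expand} to
$\Gamma+\lambda(\Gamma'-\Gamma)$ and let $\lambda\downarrow0$. The second line is
$O(\lambda^2)$, so by convexity
\[
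\int_{|p|<R}\tr\big[H(\Gamma_H-\Gamma)-T\sigma(\Gamma_H)+T\sigma(\Gamma)\big]\dd p\geq0 .
\]
By the Gibbs principle, the integrand is negative at almost every point where
$\Gamma\neq\Gamma_H$. As $R$ is arbitrary, the claim follows.
\end{proof}

\subsection{Sequence of Short-Range Potentials}

The zero-energy $t$-matrix of $V_\ell$ and its kernel in momentum space are
\[
t_\ell=|V_\ell|^{1/2}(1+B_\ell)^{-1}V_\ell^{1/2},\qquad
t_\ell(p,q)=\big\langle\ee^{ip\cdot x}\big|t_\ell\,\ee^{iq\cdot x}\big\rangle .
\]

\begin{lemma}\label{lem:t}
For bounded functions $u$,
\begin{equation}\label{eq:t}
\|t_\ell u\|_1\leq C\sup_{|x|\leq\ell}|u(x)| .
\end{equation}
Consequently,
\begin{equation}\label{eq:kernel}
|t_\ell(p,q)|\leq C,\qquad
|t_\ell(p,q)-t_\ell(p',q')|\leq C\ell\big(|p-p'|+|q-q'|\big),
\end{equation}
and $t_\ell(p,q)\to4\pi a$ for all $p$ and $q$.
\end{lemma}

\begin{proof}
Write $(1+B_\ell)^{-1}=e_\ell^{-1}P_\ell+(1+B_\ell)^{-1}(1-P_\ell)$. If $|u|\leq1$ on
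the support of $V_\ell$, then (A9) and the Cauchy--Schwarz inequality give
\[
\|t_\ell u\|_1\leq
\frac{\big(\int|V_\ell|^{1/2}|\phi_\ell|\dd x\big)^2}
{|e_\ell|\,|\langle J_\ell\phi_\ell|\phi_\ell\rangle|}+C\|V_\ell\|_1 .
\]
This is bounded by (A4), (A9) and (A10). The bounds \eqref{eq:kernel} follow because
$t_\ell u$ is supported in $|x|\leq\ell$, where
$|\ee^{ip\cdot x}-\ee^{ip'\cdot x}|\leq\ell|p-p'|$. Finally,
$t_\ell(0,0)=4\pi a(V_\ell)$.
\end{proof}

For the rest of this subsection, $\Gamma_\ell$ is a minimizer or a normal state of
$\F_T^{V_\ell}$, and the associated quantities carry the index $\ell$. Comparison
with $\gamma=\alpha=0$ shows that $\F_T^{V_\ell}(\Gamma_\ell)\leq0$. By (A8),
Lemma~\ref{lem:bound} and (A4), therefore,
\begin{equation}\label{eq:apriori}
\int(1+|p|^b)\hat\gamma_\ell\dd p\leq C,\qquad
|\tilde\mu^{\gamma_\ell}|+|\xi_\ell(p)-p^2|\leq C .
\end{equation}
Moreover, $|\hat V_\ell(p)-\hat V_\ell(0)|\leq C(\ell|p|)^b$ by (A2) and (A4), so
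\begin{equation}\label{eq:eps}
|\varepsilon^{\gamma_\ell}(p)-p^2|\leq C\ell^b(1+|p|^b).
\end{equation}

\begin{lemma}\label{lem:equation}
Let $h_\ell=\kappa_\ell-1/p^2$. For $R>0$ with $R^2\geq1+2|\mu|$,
\begin{equation}\label{eq:tail}
\int_{|p|>R}|h_\ell|\dd p\leq\frac CR .
\end{equation}
Moreover, $h_\ell\Delta_\ell\in L^1$ and
\begin{equation}\label{eq:tgap}
\boxed{\Delta_\ell(p)=-\frac1{(2\pi)^3}\int t_\ell(p,q)\,h_\ell(q)\,\Delta_\ell(q)\dd q .}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:EL},
\[
p^2h_\ell(p)=\kappa_\ell(p)\big(p^2-\eta_\ell(p)\big)-\hat\gamma_\ell(p)-\hat\gamma_\ell(-p).
\]
For $|p|>R$ we have $\kappa_\ell\leq2/p^2$ by \eqref{eq:kappa}, so
\eqref{eq:apriori} implies \eqref{eq:tail}. Since $\Delta_\ell$ is a bounded function
and $\kappa_\ell|\Delta_\ell|\leq1$, it follows that $h_\ell\Delta_\ell\in L^1$.

Define $u$ by $\hat u=\frac12h_\ell\Delta_\ell$. In position space, the first
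equation in \eqref{eq:EL} reads $\alpha_\ell+p^{-2}V_\ell\alpha_\ell=-u$. We multiply
it by $V_\ell^{1/2}$ and obtain
\[
(1+B_\ell)V_\ell^{1/2}\alpha_\ell=-V_\ell^{1/2}u ,
\]
where $V_\ell^{1/2}\alpha_\ell\in L^2$ because $\alpha_\ell\in H^1$. Hence
$V_\ell\alpha_\ell=-t_\ell u$, and \eqref{eq:tgap} is the Fourier transform of this
identity.
\end{proof}

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item We have $\|\Delta_\ell\|_\infty\leq C$. Every sequence $\ell\to0$ has a
subsequence along which $|\Delta_\ell|$ converges locally uniformly to a constant
$\Delta$, $\tilde\mu^{\gamma_\ell}\to\tilde\mu$, and $\hat\gamma_\ell\to\hat\gamma$
both in $L^1$ and at every point where $K_{T,\tilde\mu}^{0,\Delta}\neq0$. The limits
satisfy \eqref{eq:sat}.
\item Suppose that $\Delta_\ell\not\equiv0$ along such a subsequence, and that
$T>0$, or $\Delta>0$, or $\mu\leq0$. Then \eqref{eq:gap} holds.
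\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N_\ell=\|h_\ell\Delta_\ell\|_1$. From \eqref{eq:tgap} and \eqref{eq:kernel}
we read off
\begin{equation}\label{eq:flat}
|\Delta_\ell(p)|\leq CN_\ell,\qquad|\Delta_\ell(p)-\Delta_\ell(0)|\leq C\ell|p|N_\ell .
\end{equation}
We use $|h_\ell\Delta_\ell|\leq1+|\Delta_\ell|/p^2$ for $|p|\leq R$, and
\eqref{eq:tail} for $|p|>R$. This gives
\[
N_\ell\leq C_R\big(1+|\Delta_\ell(0)|+\ell N_\ell\big)+CN_\ell/R .
\]
Taking first $R$ large and then $\ell$ small, we find
$N_\ell\leq C(1+|\Delta_\ell(0)|)$. Suppose that $|\Delta_\ell(0)|\to\infty$ along a
sequence. Then $|\Delta_\ell(p)|\to\infty$ for every $p$ by \eqref{eq:flat}, and so
$|s_\ell|\leq|\eta_\ell|/|\Delta_\ell|\to0$. Thus
$\hat\gamma_\ell(p)+\hat\gamma_\ell(-p)\to1$ almost everywhere, which contradicts
\eqref{eq:apriori} by Fatou's lemma. Hence $\Delta_\ell(0)$, $N_\ell$ and
$\|\Delta_\ell\|_\infty$ are bounded.

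After multiplying $\alpha_\ell$ by a phase we may assume $\Delta_\ell(0)\geq0$. Choose
a subsequence with $\Delta_\ell(0)\to\Delta$ and
$\tilde\mu^{\gamma_\ell}\to\tilde\mu$. By \eqref{eq:flat} and \eqref{eq:eps},
$\Delta_\ell\to\Delta$ and $\xi_\ell\to p^2-\tilde\mu$ locally uniformly.
Lemma~\ref{lem:EL} now shows that $\hat\gamma_\ell$ converges to the function
$\hat\gamma$ in \eqref{eq:sat} wherever $K_{T,\tilde\mu}^{0,\Delta}\neq0$, in
particular almost everywhere. Because of $0\leq\hat\gamma_\ell\leq1$ and
\eqref{eq:apriori}, it also converges in $L^1$. With (A5) this gives the first
equation in \eqref{eq:sat}.

(ii) By \eqref{eq:GammaH}, $h_\ell\to h:=1/K_{T,\tilde\mu}^{0,\Delta}-1/p^2$ almost
everywhere. On any fixed ball and for small $\ell$, \eqref{eq:kappa} bounds
$\kappa_\ell$ by $1/(2T)$, by $2/\Delta$, or by $1/p^2$ in the three respective cases.
Dominated convergence and \eqref{eq:tail} show that $h_\ell\to h$ in $L^1$.

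Since $\Delta_\ell\not\equiv0$, we have $N_\ell>0$ by \eqref{eq:flat}. Let
$z_\ell=\Delta_\ell(0)/N_\ell$. Again by \eqref{eq:flat}, the functions
$\Delta_\ell/N_\ell$ are uniformly bounded, and $\Delta_\ell/N_\ell-z_\ell\to0$
pointwise. The definition of $N_\ell$ and equation \eqref{eq:tgap} at $p=0$ therefore
become
\[
1=|z_\ell|\,\|h\|_1+o(1),\qquad z_\ell=-z_\ell\,\frac{4\pi a}{(2\pi)^3}\int h\dd p+o(1).
\]
The first relation keeps $z_\ell$ away from zero. Dividing the second by $z_\ell$
gives \eqref{eq:gap}.
\end{proof}

\subsection{Critical Temperature}

It remains to show that the limiting gap of minimizers is positive for $T<T_c$. The
following functions describe the limit in the case $\Delta=0$:
\[
\xi_0=p^2-\nu(T,0),\qquad s_0=\tanh(\xi_0/2T),\qquad K_0=\xi_0/s_0 .
\]
We first construct a trial function from the zero-energy scattering solution.

\begin{lemma}\label{lem:trial}
Let $T<T_c$. There are real, even functions $\vartheta_\ell$ with
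$|\vartheta_\ell|\leq C/(1+p^2)$ and $|p|\vartheta_\ell\in L^2$ such that the
functions $\chi_\ell\in H^1$ given by $\hat\chi_\ell=s_0\vartheta_\ell$ satisfy
\[
\|V_\ell\chi_\ell\|_1\leq C,\qquad
\lim_{\ell\to0}\langle\chi_\ell|(K_0+V_\ell)\chi_\ell\rangle<0 .
\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $k=|s_0|/(|\xi_0|+\delta)$. Then $k-1/p^2\in L^1$. As $\delta$
runs from $0$ to $\infty$, the number $(2\pi)^{-3}\int(k-1/p^2)\dd p$ decreases
continuously from $M(T,0)$ to $-\infty$. Since $M(T,0)>-1/(4\pi a)$, we can fix
$\delta>0$ such that it equals $-1/(4\pi a)$.

Let $g_\ell=t_\ell1$ and $\psi_\ell=1-p^{-2}g_\ell$. The definition of $t_\ell$ gives
$V_\ell\psi_\ell=g_\ell$. The function $g_\ell$ is real and even, and it lies in
$L^{6/5}\subset H^{-1}$ because $|V_\ell|^{1/2}\in L^3$. By Lemma~\ref{lem:t},
$\|g_\ell\|_1\leq C$ and $(2\pi)^{3/2}\hat g_\ell(p)=t_\ell(p,0)\to4\pi a$. We set
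\[
\vartheta_\ell=-\frac{\sgn\xi_0}{|\xi_0|+\delta}\,\hat g_\ell,
\qquad\text{so that}\qquad\hat\chi_\ell=-k\hat g_\ell .
\]
Then $\vartheta_\ell$ has the stated properties, and
\[
r_\ell(x):=\chi_\ell(x)-\psi_\ell(x)
=-1-\frac1{(2\pi)^3}\int\Big(k-\frac1{p^2}\Big)t_\ell(p,0)\,\ee^{ip\cdot x}\dd p .
\]
By dominated convergence and the choice of $\delta$, we have
$\sup_{|x|\leq\ell}|r_\ell(x)|\to0$. Hence $V_\ell\chi_\ell=g_\ell+V_\ell r_\ell$ is
bounded in $L^1$, and
\[
\int V_\ell\chi_\ell^2\dd x=\int g_\ell\chi_\ell\dd x+\int r_\ell V_\ell\chi_\ell\dd x
=-\int k\hat g_\ell^2\dd p+o(1).
\]
Since $K_0k=|\xi_0|/(|\xi_0|+\delta)$, we conclude that
\[
\langle\chi_\ell|(K_0+V_\ell)\chi_\ell\rangle
=-\int\frac{\delta\,k\,\hat g_\ell^2}{|\xi_0|+\delta}\dd p+o(1)
\longrightarrow-\frac{(4\pi a)^2}{(2\pi)^3}\int\frac{\delta\,k}{|\xi_0|+\delta}\dd p<0 .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rotation}
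If $T<T_c$ and the $\Gamma_\ell$ are minimizers, then every limit $\Delta$ in
Lemma~\ref{lem:limit} is positive.
\end{lemma}

\begin{proof}
Suppose that $\Delta=0$ along a subsequence. By Lemma~\ref{lem:limit}(i),
$\tilde\mu=\nu(T,0)$ and $\|s_\ell-s_0\|_1\to0$. The functions $\Delta_\ell$ and
$\xi_\ell-\xi_0$ are uniformly bounded and tend to zero pointwise. Moreover,
$\|\hat\alpha_\ell\|_2\to0$, because $\hat\alpha_\ell\to0$ almost everywhere and
$|\hat\alpha_\ell|^2\leq\hat\gamma_\ell$, which converges in $L^1$.

Fix $0<\lambda\leq1$, put $\theta=\lambda\vartheta_\ell$, and rotate the minimizer:
\[
\Gamma'=U\Gamma_\ell U^*,\qquad
U=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
The trace is unchanged, and the entries in the first row change by the even
functions
\begin{equation}\label{eq:rot}
\begin{aligned}
\hat\gamma'-\hat\gamma_\ell&=s_\ell\sin^2\theta+(\re\hat\alpha_\ell)\sin2\theta,\\
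\hat\alpha'-\hat\alpha_\ell&=\tfrac12s_\ell\sin2\theta-2(\re\hat\alpha_\ell)\sin^2\theta .
\end{aligned}
\end{equation}
As $(1+|p|)\theta\in L^2$, it follows that $\Gamma'\in\mathcal D$. The entropy terms
in \eqref{eq:expand} cancel, and we estimate the other three terms. Below, $C$ does
not depend on $\lambda$, and $o(1)$ refers to $\ell\to0$ at fixed $\lambda$.

By \eqref{eq:rot} and \eqref{eq:EL},
\begin{align*}
\tfrac12\tr H_\ell(\Gamma'-\Gamma_\ell)
&=\eta_\ell(\hat\gamma'-\hat\gamma_\ell)+(\re\Delta_\ell)(\hat\alpha'-\hat\alpha_\ell)\\
&=\kappa_\ell\big(\eta_\ell^2+(\re\Delta_\ell)^2\big)\sin^2\theta
\leq\lambda^2\kappa_\ell E_\ell^2\,\vartheta_\ell^2 .
\end{align*}
The difference $\kappa_\ell E_\ell^2-\xi_0s_0$ tends to zero almost everywhere, and it
is at most $E_\ell-\xi_0s_0\leq C$. Since $\vartheta_\ell^2\leq C(1+p^2)^{-2}$ and
$\xi_0s_0\vartheta_\ell^2=K_0\hat\chi_\ell^2$, dominated convergence gives
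\[
\frac12\int\tr H_\ell(\Gamma'-\Gamma_\ell)\dd p
\leq\lambda^2\langle\chi_\ell|K_0\chi_\ell\rangle+o(1).
\]
Next, \eqref{eq:rot} and $|s_\ell|\leq1$ imply
\begin{align*}
\|\hat\gamma'-\hat\gamma_\ell\|_1
&\leq\|\theta\|_2^2+2\|\theta\|_2\|\hat\alpha_\ell\|_2\leq C\lambda^2+o(1),\\
\|\hat\alpha'-\hat\alpha_\ell-\lambda\hat\chi_\ell\|_1
&\leq\|\theta\|_3^3+\|\theta\|_\infty\|s_\ell-s_0\|_1+2\|\theta\|_2\|\hat\alpha_\ell\|_2
\leq C\lambda^3+o(1).
\end{align*}
The first bound gives $D(\gamma'-\gamma_\ell)\leq C\lambda^4+o(1)$. The second
controls $\|\alpha'-\alpha_\ell-\lambda\chi_\ell\|_\infty$. As $V_\ell$ and
$V_\ell\chi_\ell$ are bounded in $L^1$, it gives
\[
\int V_\ell|\alpha'-\alpha_\ell|^2\dd x\leq\lambda^2\int V_\ell\chi_\ell^2\dd x+C\lambda^4+o(1).
\]
Altogether,
\[
0\leq\F_T^{V_\ell}(\Gamma')-\F_T^{V_\ell}(\Gamma_\ell)
\leq\lambda^2\langle\chi_\ell|(K_0+V_\ell)\chi_\ell\rangle+C\lambda^4+o(1).
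\]
For small $\lambda$ this contradicts Lemma~\ref{lem:trial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Consider any subsequence as in Lemma~\ref{lem:limit}(i). If its limit $\Delta$ is
positive, then $M(T,\Delta)=-1/(4\pi a)$ by Lemma~\ref{lem:limit}(ii). By
Proposition~\ref{prop:M}, this equation has at most one positive solution, and none
if $T\geq T_c$. Thus $\Delta=0$ for $T\geq T_c$, while for $T<T_c$
Lemma~\ref{lem:rotation} shows that $\Delta$ is the positive solution. In either case
$\Delta$, $\tilde\mu=\nu(T,\Delta)$ and $\hat\gamma$ do not depend on the subsequence,
so the whole family converges.

If $\mu>0$ and $T=0$, then $T<T_c$ and hence $\Delta>0$. One of the three
alternatives in Lemma~\ref{lem:limit}(ii) therefore always holds, which proves the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tc}]
(i) Let $T<T_c$, and take any sequence of normal states with $\ell\to0$. By
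Lemma~\ref{lem:limit}(i), \eqref{eq:apriori} and \eqref{eq:eps}, the functions
$\xi_\ell-\xi_0$ are uniformly bounded and tend to zero pointwise. The same is true
of $K_{T,\mu}^{\gamma_\ell^0,0}-K_0$, because $y\mapsto y/\tanh(y/2T)$ is Lipschitz
continuous. Since $|\hat\chi_\ell|\leq C/(1+p^2)$, dominated convergence and
Lemma~\ref{lem:trial} give
\[
\lim_{\ell\to0}\big\langle\chi_\ell\big|(K_{T,\mu}^{\gamma_\ell^0,0}+V_\ell)\chi_\ell\big\rangle<0 .
\]
This proves the first claim. If normal states were minimizers along a sequence
$\ell\to0$, we would obtain the limit $\Delta=0$, contrary to
Lemma~\ref{lem:rotation}.

(ii) For $T>T_c$ we have $M(T,\Delta)<-1/(4\pi a)$ for all $\Delta\geq0$. By
Theorem~\ref{thm:gap}, there is no sequence of minimizers with $\ell\to0$ and
$\Delta_\ell\not\equiv0$. For small $\ell$ every minimizer thus has
$\Delta_\ell\equiv0$, and $\alpha_\ell=0$ by \eqref{eq:EL}.
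\end{proof}

\appendix

\section{The Definition of $T_c$}\label{app}

We prove Proposition~\ref{prop:M}. The argument is an integrated form of the
computation of derivatives in \cite[Appendix B]{BHS}. For $y\in\R$ let
\[
K(y)=\frac{\sqrt{y^2+\Delta^2}}{\tanh\big(\sqrt{y^2+\Delta^2}/2T\big)},\qquad
n(y)=\frac12-\frac y{2K(y)},\qquad w(y)=2\pi\sqrt{\max\{y,0\}} .
\]
The function $K$ is strictly increasing in $T$ and in $\Delta$, and $K(y)\geq|y|$.
Hence $n\geq0$, and $n(y)$ is increasing in $T$ and $\Delta$ for $y>0$. Using
$n(-y)=1-n(y)$, we write the density as
\begin{align*}
\rho(T,\Delta,\nu)&:=\int n(p^2-\nu)\dd p=\int_\R n(y)\,w(\nu+y)\dd y\\
&=\int_0^\infty\Big[w(\nu-y)+n(y)\big(w(\nu+y)-w(\nu-y)\big)\Big]\dd y .
\end{align*}
It is continuous. It is non-decreasing in $\nu$ by the first line, and in $T$ and
$\Delta$ by the second. The equation
$\nu+2(2\pi)^{-3/2}\mathcal V\rho(T,\Delta,\nu)=\mu$ therefore has a unique solution
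$\nu(T,\Delta)\leq\mu$, which is continuous and non-increasing in $T$ and $\Delta$.

Next, let
\[
m(T,\Delta,\nu)=\frac1{(2\pi)^3}\int\Big(\frac1{K(p^2-\nu)}-\frac1{p^2}\Big)\dd p .
\]
This is finite unless $T=\Delta=0<\nu$, in which case it is $+\infty$. It is strictly
decreasing in $T$ and $\Delta$. For $(T,\Delta)\neq(0,0)$ it is continuous, and it is
increasing in $\nu$, since
\[
m(T,\Delta,\nu')-m(T,\Delta,\nu)=\frac1{(2\pi)^3}\int_\R\frac{w(\nu'+y)-w(\nu+y)}{K(y)}\dd y .
\]
To obtain this identity, restrict both integrals on the left to $p^2<L$ and change
variables. The mismatch of the upper limits contributes $O(L^{-1/2})$. It follows that
$M(T,\Delta)=m(T,\Delta,\nu(T,\Delta))$ is strictly decreasing in each variable.

If $\mu\leq0$, then $\nu(T,\Delta)\leq0$, so $K(p^2-\nu(T,\Delta))\geq p^2$ and
$M\leq0$. If $\mu>0$, then $\nu(0,0)>0$, because $\rho(0,0,\nu)=0$ for $\nu\leq0$. For
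small $T$ we thus have $M(T,0)\geq m(T,0,\nu(0,0)/2)$, which tends to $+\infty$ as
$T\to0$ by monotone convergence. Likewise, $M(T,0)\leq m(T,0,\mu)\to-\infty$ as
$T\to\infty$. By continuity, $M(\,\cdot\,,0)$ takes every real value. \qed

\begin{thebibliography}{99}

\bibitem{Anderson}
P.W. Anderson,
{\it Random-phase approximation in the theory of superconductivity},
Phys. Rev. {\bf 112}, 1900--1916 (1958).

\bibitem{BLS}
V. Bach, E.H. Lieb, J.P. Solovej,
{\it Generalized Hartree--Fock theory and the Hubbard model},
J. Stat. Phys. {\bf 76}, 3--89 (1994).

\bibitem{bcs}
J. Bardeen, L.N. Cooper, J.R. Schrieffer,
{\it Theory of superconductivity},
Phys. Rev. {\bf 108}, 1175--1204 (1957).

\bibitem{BHS}
G. Br\"aunlich, C. Hainzl, R. Seiringer,
{\it Translation-invariant quasi-free states for fermionic systems and the BCS
approximation},
Rev. Math. Phys. {\bf 26}, 1450012 (2014). Statements are numbered as in
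arXiv:1305.5135.

\bibitem{BHS-gap}
G. Br\"aunlich, C. Hainzl, R. Seiringer,
{\it On the BCS gap equation for superfluid fermionic gases},
in: Mathematical Results in Quantum Mechanics (QMath12), pp. 127--137,
World Scientific (2014), arXiv:1403.2563.

\bibitem{FHSS}
R.L. Frank, C. Hainzl, R. Seiringer, J.P. Solovej,
{\it Microscopic derivation of Ginzburg--Landau theory},
J. Amer. Math. Soc. {\bf 25}, 667--713 (2012).

\bibitem{GMB}
L.P. Gor'kov, T.K. Melik-Barkhudarov,
{\it Contribution to the theory of superfluidity in an imperfect Fermi gas},
Sov. Phys. JETP {\bf 13}, 1018--1022 (1961).

\bibitem{HHSS}
C. Hainzl, E. Hamza, R. Seiringer, J.P. Solovej,
{\it The BCS functional for general pair interactions},
Comm. Math. Phys. {\bf 281}, 349--367 (2008).

\bibitem{HS-mu}
C. Hainzl, R. Seiringer,
{\it The BCS critical temperature for potentials with negative scattering length},
Lett. Math. Phys. {\bf 84}, 99--107 (2008).

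\bibitem{HS-review}
C. Hainzl, R. Seiringer,
{\it The Bardeen--Cooper--Schrieffer functional of superconductivity and its
mathematical properties},
J. Math. Phys. {\bf 57}, 021101 (2016).

\bibitem{Lauritsen}
A.B. Lauritsen,
{\it The BCS energy gap at low density},
arXiv:2009.03701 (2020).

\bibitem{Leggett}
A.J. Leggett,
{\it Diatomic molecules and Cooper pairs},
in: Modern Trends in the Theory of Condensed Matter,
Lecture Notes in Physics {\bf 115}, pp. 13--27, Springer (1980).

\bibitem{NRS}
P. Nozi\`eres, S. Schmitt-Rink,
{\it Bose condensation in an attractive fermion gas: From weak to strong coupling
superconductivity},
J. Low Temp. Phys. {\bf 59}, 195--211 (1985).

\bibitem{SGT}
S. Simonucci, G. Garberoglio, S. Taioli,
{\it Finite-range effects in dilute Fermi gases at unitarity},
arXiv:1110.1441 (2011).

\bibitem{Thouless}
D.J. Thouless,
{\it Stability conditions and nuclear rotations in the Hartree--Fock theory},
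Nucl. Phys. {\bf 21}, 225--232 (1960).

\end{thebibliography}

\end{document}
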